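\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{nota*}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcP}{\mathcal P}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}

\title[Families of ergodic systems in an orbit equivalence class]{Realizing families of ergodic systems in an orbit equivalence class, via ample groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

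\begin{document}

\begin{abstract}
We show that the families of measure-preserving systems carried by the homeomorphisms with the same orbits as a given minimal homeomorphism of the Cantor space are exactly those carried by aperiodic zero-dimensional systems with the same simplex of invariant measures. This extends theorems of Ormes and of Kornfeld--Ormes from countably many ergodic measures to arbitrary simplices. The proof consists in reordering the unit systems of an ample group with two marked points.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi$ be a minimal homeomorphism of the Cantor space $X$, and let $M(\varphi)$ be its simplex of invariant Borel probability measures. Any homeomorphism $\psi$ with the same orbits as $\varphi$ is minimal and satisfies $M(\psi)=M(\varphi)$. It therefore attaches a measure-preserving system $(X,\mu,\psi)$ to every ergodic $\mu\in M(\varphi)$. We want to know which families of systems are obtained in this way.

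One can also restrict the choice of $\psi$. We say that \emph{the identity is a strong orbit equivalence} between $\varphi$ and $\psi$ if they have the same orbits and each of the two integer-valued functions defined by
\[\psi(x)=\varphi^{n(x)}(x), \qquad \varphi(x)=\psi^{m(x)}(x)\]
has at most one point of discontinuity. Boyle and Handelman \cite{BH} discovered that even this stronger relation does not preserve topological entropy, and Sugisaki \cite{Su} proved that all entropies occur in each strong orbit equivalence class. The following result combines Dye's theorem with the Jewett--Krieger theorem. It is due to Ormes for a single measure, and to Kornfeld and Ormes in general.

\begin{theorem*}[Ormes \cite{O}, Kornfeld--Ormes \cite{KO}]
Let $(\mu_i)$ be an at most countable family of distinct ergodic elements of $M(\varphi)$, and let $T_i$ be ergodic automorphisms of an atomless standard probability space. There exists a homeomorphism $\psi$ with the same orbits as $\varphi$ such that $(X,\mu_i,\psi)$ is isomorphic to $T_i$ for all $i$.

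One can take $\psi$ strongly orbit equivalent to $\varphi$ if and only if each finite factor of $\varphi$ is a factor of every $T_i$.
\end{theorem*}

This answers our question when $\varphi$ has countably many ergodic measures, and leaves it open otherwise. In the uncountable case the systems can no longer be chosen independently of one another; for instance, their entropies must form a Borel function of the measure.

The appropriate language was introduced by Downarowicz \cite{D06}. An \emph{assignment} on a Choquet simplex $K$ attaches an isomorphism class of ergodic systems to each extreme point of $K$. A topological system $(Y,S)$ \emph{realizes} the assignment if there is an affine homeomorphism $\lambda\colon M(S)\to K$ such that, for each ergodic $\nu$, the system $(Y,\nu,S)$ lies in the class attached to $\lambda(\nu)$. In this paper, an \emph{aperiodic system} is a homeomorphism without periodic points of a compact, metrizable, zero-dimensional space. Downarowicz proved that any assignment realized by an aperiodic system is also realized by a minimal one, and extended this to closed faces in \cite{D08}.

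These results do not let one choose the orbit equivalence class of the minimal model. By the theorem of Giordano, Putnam and Skau \cite{GPS}, that class remembers the values of the invariant measures on clopen sets, which is much more than the abstract simplex. We prove that this additional information imposes no constraint.

\begin{theorem*}[Realization theorem]
Let $\varphi$ be a minimal homeomorphism of $X$. Let $(Y_i,S_i)$ be at most countably many aperiodic systems, and let $\lambda_i$ be affine homeomorphisms from $M(S_i)$ onto pairwise disjoint closed faces of $M(\varphi)$.

Then there exists a homeomorphism $\psi$ with the same orbits as $\varphi$ and, for each $i$, an invariant Borel set $Y_i^*\subseteq Y_i$ and a Borel injection $\theta_i\colon Y_i^*\to X$ such that $\theta_i\circ S_i=\psi\circ\theta_i$ and
\[\forall \nu\in M(S_i)\qquad \nu(Y_i^*)=1 \quad\text{and}\quad (\theta_i)_*\nu=\lambda_i(\nu).\]

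If each finite factor of $\varphi$ is a topological factor of every $S_i$, then one can also ensure that the identity is a strong orbit equivalence between $\varphi$ and $\psi$.
\end{theorem*}

When all the faces are points, this is essentially the theorem of Kornfeld and Ormes (see Remark \ref{r:KO}). When there is one face, equal to $M(\varphi)$, it gives the answer to our question.

\begin{cor*}
An assignment on $M(\varphi)$ is of the form $\mu\mapsto(X,\mu,\psi)$, for some $\psi$ with the same orbits as $\varphi$, if and only if it is realized by some aperiodic system.
\end{cor*}

Thus two orbit equivalence classes with affinely homeomorphic simplices carry the same assignments. When the set of ergodic measures is closed, the condition has an intrinsic form: the assignment must come from a weakly continuous family of automorphisms of $[0,1]$ (Corollary \ref{c:continuous}). We also determine the entropy functions that occur in any orbit equivalence class (Corollary \ref{c:entropy}).

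In a complementary direction, Elliott and Niu \cite{EN} recently obtained orbit equivalences, modulo universally null sets, between many actions of amenable groups and minimal homeomorphisms with the same simplex. Their orbit equivalence is measurable and need not preserve the isomorphism type of the systems. Ours is topological, and the isomorphism types are prescribed.

We work in the framework of Melleray and Robert \cite{MR}. They study the orbits of $\varphi$ through an \emph{ample group} $\Gamma$, a locally finite group whose orbits are those of $\varphi$ except that one of them is cut between two points $x_-$ and $x_+$. Their main tool is a pointed version of a theorem of Krieger \cite{Kr80}. To prove it, they exhaust an ample group by finite unit systems, chosen one after the other with the help of a lemma of Glasner and Weiss \cite{GW}, while keeping control of a closed set that meets each orbit at most once.

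Our construction resembles theirs, with $\{x_-,x_+\}$ in the role of the closed set. Any exhaustion of $\Gamma$ by unit systems whose columns are ordered compatibly with these two points defines a homeomorphism with the same orbits as $\varphi$. So the orbits are taken care of in advance, and we may choose the columns and their orders so that they imitate Kakutani--Rokhlin partitions of the $S_i$. The general idea of changing the orders on towers is already present in \cite{BH} and \cite{O}, and overwriting a small proportion of each column is a standard device in proofs of the Jewett--Krieger theorem.

The main difficulty is that the imitation has to succeed for all measures at once, while the ergodic theorem has no uniform rate. We deal with it by carrying through the induction a one-sided inequality between affine functions on the whole simplex (Definition \ref{d:carry}). This inequality can be checked on each long orbit segment separately, so that we never use the ergodic theorem.

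Two questions are not addressed here. We give no intrinsic description of the assignments realized by aperiodic systems on a general simplex; the corollary shows that this problem is independent of the orbit equivalence class. We also do not know whether, for faces which are not points, the hypothesis on finite factors in the strong form of the theorem can be replaced by its measure-theoretic counterpart.

Section \ref{s:background} collects background material. Section \ref{s:unit} explains how to build homeomorphisms from unit systems with two marked points, and Section \ref{s:imitation} contains the inductive step of the construction. We prove the strong form of the realization theorem in Section \ref{s:strong}. The general form and its consequences are deduced in the last section.

\section{Background and terminology}\label{s:background}

\subsection{Kakutani--Rokhlin partitions}

Let $(Y,S)$ be an aperiodic system. A \emph{section} is a clopen set that meets every orbit. By compactness, the first return time to a section is bounded.

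A \emph{Kakutani--Rokhlin partition} is a partition of $Y$ into nonempty clopen sets $(P_{j,l})_{j\in J,\,0\le l<h_j}$, with $J$ finite and $S(P_{j,l})=P_{j,l+1}$ whenever $l<h_j-1$. We call $j$ a \emph{column}, $h_j$ its \emph{height}, and the sets $P_{j,l}$ its \emph{floors}. The \emph{base} and the \emph{top} are the unions of the lowest and of the highest floors. Given a section $B$ and a clopen partition, there is a Kakutani--Rokhlin partition with base $B$ which is finer than that partition.

We say that $\mcP'$ \emph{refines} $\mcP$ if it is a finer partition and its base is contained in that of $\mcP$. Going up a column of $\mcP'$, one then passes through a sequence of complete columns of $\mcP$. We view this sequence as a word over the alphabet $J$, and say that the column \emph{reads} this word.

We say that $S$ has a \emph{cyclic factor of order $d$} if there is a continuous map $\pi\colon Y\to\Z/d\Z$ with $\pi\circ S=\pi+1$. The finite factors of a minimal homeomorphism $\varphi$ are cyclic, and we denote by $D(\varphi)$ the set of their orders. It is closed under least common multiples. It contains the greatest common divisor $d$ of the heights of any Kakutani--Rokhlin partition for $\varphi$, as one sees by numbering the floors modulo $d$.

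\begin{lemma}\label{l:sections}
Assume that $(Y,S)$ is aperiodic and has a cyclic factor of order $d$ for each $d\in D(\varphi)$. There is a decreasing sequence of sections $(B^k)$ such that:
\begin{itemize}
\item The least return time to $B^k$ tends to infinity.
\item For each $d\in D(\varphi)$ and all large $k$, every return time to $B^k$ is divisible by $d$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $d_0\mid d_1\mid\cdots$ in $D(\varphi)$ so that each element of $D(\varphi)$ divides some $d_k$, and choose factor maps $\pi_k\colon Y\to\Z/d_k\Z$. The difference between $\pi_{k+1}\bmod d_k$ and $\pi_k$ is continuous and invariant. Subtracting from $\pi_{k+1}$ a continuous invariant lift of this difference, we may assume inductively that $\pi_{k+1}\bmod d_k=\pi_k$.

If $(d_k)$ is unbounded, take $B^k=\pi_k^{-1}(0)$. Otherwise we may assume that $(d_k)$ is constant, and we set $B^0=\pi_0^{-1}(0)$. The first return map to a section $B^k$ is aperiodic. By the marker lemma \cite{Kr82}, it has a section $B^{k+1}\subseteq B^k$ whose return times are all larger than $k$.
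\end{proof}

\subsection{Simplices of invariant measures}

We denote by $\Aff(K)$ the space of continuous real affine functions on a compact convex set $K$. Inequalities between such functions are understood pointwise. We use two standard facts, valid for any aperiodic system $(Y,S)$.
\begin{enumerate}
\item[(M1)] The functions $\nu\mapsto\int f\,d\nu$, with $f$ locally constant, are uniformly dense in $\Aff(M(S))$.
\item[(M2)] Given finitely many continuous functions on $Y$ and $\varepsilon>0$, there exists $H$ with the following property. For every orbit segment of length at least $H$ there is $\nu\in M(S)$ such that the average of each function along the segment is within $\varepsilon$ of its $\nu$-integral.
\end{enumerate}
The first follows from the Hahn--Banach theorem. The second holds because weak limits of averages along longer and longer segments are invariant measures.

We also need Edwards' extension theorem (see \cite{A}). Let $F$ be a closed face of a Choquet simplex $K$, and let $q\ge0$ be continuous and concave on $K$. Then any $e\in\Aff(F)$ with $0\le e\le q_{|F}$ has an extension $\tilde e\in\Aff(K)$ with $0\le\tilde e\le q$.

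\begin{lemma}\label{l:extension}
Let $F$ be a closed face of a Choquet simplex $K$, let $J,W$ be finite nonempty sets, and let $b(w,j)$ be positive numbers. Let $q_w\in\Aff(K)$ and $e_j\in\Aff(F)$ be nonnegative and satisfy
\[\forall w\in W\qquad \sum_{j\in J}b(w,j)\,e_j\le q_w\]
on $F$. Then the $e_j$ have nonnegative extensions in $\Aff(K)$ which satisfy the same inequalities on $K$.
\end{lemma}

\begin{proof}
Pick $j\in J$, and apply Edwards' theorem to $e_j$ and $q=\min_w q_w/b(w,j)$. The functions $q_w-b(w,j)\tilde e_j$ are nonnegative on $K$, and on $F$ they bound the sums over $J\setminus\{j\}$. We conclude by induction on $|J|$.
\end{proof}

\subsection{The ample group of a minimal homeomorphism}

From now on we fix $\varphi$ and a point $x_+\in X$, and we set $x_-=\varphi^{-1}(x_+)$. We also fix a refining sequence $(\mcK_r)$ of Kakutani--Rokhlin partitions for $\varphi$, whose floors generate the topology and whose bases have intersection $\{x_+\}$.

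Let $\Gamma_r$ be the finite group of homeomorphisms which permute the floors within each column of $\mcK_r$ by means of powers of $\varphi$. These groups increase, and $\Gamma=\bigcup_r\Gamma_r$ is the ample group denoted $\Gamma_{x_+}(\varphi)$ in \cite{MR}. A homeomorphism which coincides locally with elements of $\Gamma$ belongs to $\Gamma$. The following properties can be found in Sections 2 and 3 of \cite{MR}; the last one goes back to \cite{GW}.
\begin{enumerate}
\item[($\Gamma$1)] The $\Gamma$-orbits of $x_+$ and $x_-$ are the forward and backward halves of the $\varphi$-orbit of $x_+$. All other $\Gamma$-orbits are $\varphi$-orbits. In particular, $\Gamma$ acts minimally.
\item[($\Gamma$2)] The $\Gamma$-invariant probability measures are the elements of $M(\varphi)$, and they have full support. For any $\varepsilon>0$, each point has a clopen neighborhood whose measure is less than $\varepsilon$ for all of them.
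\item[($\Gamma$3)] If $A,B$ are clopen and $\mu(A)<\mu(B)$ for all $\mu\in M(\varphi)$, then $\gamma(A)\subseteq B$ for some $\gamma\in\Gamma$.
\end{enumerate}

\begin{lemma}\label{l:density}
Let $e\in\Aff(M(\varphi))$ be such that $0\le e<1$, and let $\varepsilon>0$. There is a clopen set $C$ such that $e(\mu)<\mu(C)<e(\mu)+\varepsilon$ for all $\mu\in M(\varphi)$.
\end{lemma}

\begin{proof}
We may assume that $e+\varepsilon<1$. By (M1), there is a locally constant $f$ such that $\int f\,d\mu$ is within $\varepsilon/8$ of $e(\mu)+\varepsilon/2$ for all $\mu$. For large $r$, the function $f$ is constant on the floors of $\mcK_r$, all heights exceed $8/\varepsilon$, and by (M2) the average of $f$ along each column lies in $[0,1]$. In each column choose $\lfloor s\rfloor$ floors, where $s$ is the sum of $f$ along that column. Their union $C$ satisfies $\int f\,d\mu-\varepsilon/8\le\mu(C)\le\int f\,d\mu$ for all $\mu$.
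\end{proof}

\section{Unit systems with two marked points}\label{s:unit}

The objects below are the finite unit systems of \cite{Kr80} and \cite{MR}, with an order on each column and a condition at $x_\pm$.

\begin{defn}
A \emph{pointed unit system} $\mcA$ consists of a finite partition of $X$ into nonempty clopen sets $(A_{v,l})_{v\in V,\,0\le l<h_v}$, together with a bijection $\tau_\mcA$ from the complement of the top onto the complement of the base, such that:
\begin{itemize}
\item For $l<h_v-1$, the map $\tau_\mcA$ sends $A_{v,l}$ onto $A_{v,l+1}$ and coincides on $A_{v,l}$ with an element of $\Gamma$.
\item The base contains $x_+$ and the top contains $x_-$.
\end{itemize}
We say that $\mcB$ \emph{refines} $\mcA$ if its partition is finer and $\tau_\mcB$ extends $\tau_\mcA$.
\end{defn}

Columns, floors, base and top have the same meaning as for Kakutani--Rokhlin partitions. If $\mcB$ refines $\mcA$, then each column of $\mcB$ reads a word over $V$. Each $\mcK_r$ is a pointed unit system, with $\tau$ a restriction of $\varphi$.

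\begin{nota*}
We denote by $\Gamma_\mcA$ the finite subgroup of $\Gamma$ made of the homeomorphisms which permute the floors within each column by means of powers of $\tau_\mcA$. For a column $v$ and $\mu\in M(\varphi)$, we set $m_v(\mu)=\mu(A_{v,0})$. Each $m_v$ is a strictly positive element of $\Aff(M(\varphi))$, and $\sum_v h_vm_v=1$.

For a word $u$ over $V$, we denote by $n_v(u)$ the number of occurrences of $v$ in $u$. The \emph{length} of $u$ is $\sum_v n_v(u)h_v$. Let $v_+$ and $v_-$ be the columns containing $x_+$ and $x_-$. A word is \emph{admissible} if it has at least two letters, begins with $v_+$ and ends with $v_-$.
\end{nota*}

\begin{prop}\label{p:limit}
Let $(\mcA_n)$ be a refining sequence of pointed unit systems. Assume that their floors generate the topology, that $\bigcup_n\Gamma_{\mcA_n}=\Gamma$, and that the intersections of their bases and of their tops are $\{x_+\}$ and $\{x_-\}$.

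Then the maps $\tau_{\mcA_n}$ have a common extension to a homeomorphism $\psi$ of $X$, and the identity is a strong orbit equivalence between $\varphi$ and $\psi$.
\end{prop}

\begin{proof}
The union of the $\tau_{\mcA_n}$ is a homeomorphism from $X\setminus\{x_-\}$ onto $X\setminus\{x_+\}$. Extend it by setting $\psi(x_-)=x_+$. As $\psi$ maps the top of each $\mcA_n$ onto its base, it is continuous at $x_-$.

Every element of $\Gamma$ is locally a power of $\psi$, so $\psi$ is minimal. The $\mcA_n$ are Kakutani--Rokhlin partitions for $\psi$, and the ample group that they define is $\Gamma$. Applying ($\Gamma$1) to both $\varphi$ and $\psi$, we see that they have the same orbits. Finally, near any point other than $x_-$, each of $\varphi$ and $\psi$ coincides with an element of $\Gamma$, hence with a power of the other.
\end{proof}

We next describe the freedom that we have when refining a pointed unit system $\mcA$. Let $r$ be so large that $\Gamma_\mcA\subseteq\Gamma_r$ and that the partition $\mcK_r$ is finer than that of $\mcA$. Let $W$ be the set of columns of $\mcK_r$, and $k_w$ the height of $w\in W$.

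The map $\tau_\mcA$ sends each floor of $\mcK_r$ in its domain onto a floor of the same column, by a power of $\varphi$. So the floors of $w$ are divided into $\tau_\mcA$-chains, each of which runs through a column $v$ of $\mcA$ from bottom to top. We call these chains \emph{copies} of $v$. If $a(v,w)$ is the number of copies of $v$ in $w$, then
\begin{equation}\label{e:copies}
k_w=\sum_{v\in V}a(v,w)h_v \qquad\text{and}\qquad m_v=\sum_{w\in W}a(v,w)m_w.
\end{equation}

\begin{prop}\label{p:restack}
Let $\mcA$ be a pointed unit system, and let $O_\pm$ be neighborhoods of $x_\pm$. The following holds for all large $r$, with the notation above.

Let $J$ be a finite set. For each $j\in J$, suppose given integers $b(w,j)\ge1$, a nonnegative $e_j\in\Aff(M(\varphi))$ and an admissible word $u_j$ over $V$, such that
\[\forall w\in W\quad\sum_{j\in J}b(w,j)e_j<m_w,\qquad\qquad \forall v\in V\quad n_v(u_j)=\sum_{w\in W}a(v,w)b(w,j).\]
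Then there is a pointed unit system $\mcB$ refining $\mcA$, whose set of columns contains $J$, such that:
\begin{enumerate}
\item The partition of $\mcB$ is finer than $\mcK_r$, and $\Gamma_r\subseteq\Gamma_\mcB$.
\item The base of $\mcB$ is contained in $O_+$ and its top is contained in $O_-$.
\item Each $j\in J$ reads $u_j$ and satisfies $m_j>e_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $O_+$ is a clopen subset of the lowest floor of $v_+$, and that $O_-$ is a clopen subset of the highest floor of $v_-$. Since $x_+$ and $x_-$ lie in different $\Gamma$-orbits, we may also assume that $\gamma(O_+)\cap O_-=\emptyset$ for all $\gamma\in\Gamma_\mcA$.

For large $r$, the sets $O_\pm$ are unions of floors of $\mcK_r$, and by minimality every column meets both of them. In each $w\in W$, choose a copy of $v_+$ whose lowest floor is contained in $O_+$, and a copy of $v_-$ whose highest floor is contained in $O_-$. We call them the \emph{initial} and \emph{final} copies of $w$; they are distinct by the choice of $O_\pm$. In the column containing $x_+$ we take as initial copy the one containing $x_+$, and likewise for $x_-$ and the final copy.

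At most two points of the lowest floor of $w$ are sent to $x_+$ or $x_-$ by some $\varphi^l$ with $0\le l<k_w$. By ($\Gamma$2), this floor has a proper clopen subset $E_w$ which avoids these points and satisfies $\sum_jb(w,j)e_j(\mu)<\mu(E_w)$ for all $\mu$. Lemma \ref{l:density} then provides clopen sets $C_j$ such that
\[e_j(\mu)<\mu(C_j)\qquad\text{and}\qquad\sum_{j\in J}b(w,j)\mu(C_j)<\mu(E_w)\]
for all $\mu$, $j$ and $w$. Applying ($\Gamma$3) repeatedly, we find $\gamma_{w,j,s}\in\Gamma$, for $1\le s\le b(w,j)$, such that the sets $\gamma_{w,j,s}(C_j)$ are pairwise disjoint and contained in $E_w$.

The floors of the new column $j$ are the sets
\[\varphi^l\gamma_{w,j,s}(C_j)\qquad (w\in W,\ 1\le s\le b(w,j),\ 0\le l<k_w).\]
Each of them is identified with $C_j$ by the indicated map, which is the restriction of an element of $\Gamma$. They are divided into $\tau_\mcA$-chains, exactly $n_v(u_j)$ of which run through $v$. We place these chains one above the other in the order given by $u_j$. Since $u_j$ is admissible, we may put first a chain coming from an initial copy, and last a chain coming from a final copy. We define $\tau_\mcB$ between consecutive floors through their identifications with $C_j$.

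What is left of each $w\in W$ forms one more column of $\mcB$, whose floors are identified by powers of $\varphi$. We order its chains arbitrarily, except that the initial one comes first and the final one comes last.

Within each chain, $\tau_\mcB$ coincides with $\tau_\mcA$, so it extends $\tau_\mcA$. The points $x_\pm$ belong to leftover columns, where they lie in the base and in the top respectively. Each element of $\Gamma_r$ permutes the floors of every new column and respects their identifications, so $\Gamma_r\subseteq\Gamma_\mcB$. The remaining assertions hold by construction.
\end{proof}

\section{Imitating a Kakutani--Rokhlin partition}\label{s:imitation}

\subsection{Rewriting words}

We will know how many times each letter must occur in a new column, and we will want this column to resemble a given word. As we are building an isomorphism, most letters have to stay at exactly the same height. In this subsection $V$ is any finite alphabet, each letter $v$ has a length $h_v\ge1$, and two letters $v_\pm$ are fixed.

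\begin{lemma}\label{l:rounding}
Let $d$ be the greatest common divisor of the $h_v$. There is a constant $R$ such that, for every $t\in\R^V$ with $\sum_vt_vh_v\in d\Z$, there exists $c\in\Z^V$ with $\sum_vc_vh_v=\sum_vt_vh_v$ and $|c_v-t_v|\le R$ for all $v$.
\end{lemma}

\begin{proof}
Rounding each coordinate down decreases the weighted sum by a multiple of $d$ between $0$ and $\sum_vh_v$. There are finitely many such numbers, and each is an integer combination of the $h_v$.
\end{proof}

The \emph{position} of an occurrence of a letter in a word is the length of the subword which precedes it.

\begin{defn}
Let $u,u'$ be words of the same length $h$. We say that $u'$ is an \emph{$\varepsilon$-rewriting} of $u$ if there is a set of occurrences of letters in $u$, which we call \emph{preserved}, such that:
\begin{itemize}
\item For each preserved occurrence, the same letter occurs in $u'$ at the same position.
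\item The first and last letters of $u$ are not preserved.
\item The preserved occurrences have total length at least $(1-\varepsilon)h$.
\end{itemize}
\end{defn}

\begin{lemma}\label{l:rewriting}
Let $0<\delta<1$ and $\kappa>0$. The following holds for all large $h$. Let $u$ be a word of length $h$, and let $c\in\N^V$ satisfy
\[\sum_vc_vh_v=h\qquad\text{and}\qquad\forall v\in V\quad c_v\ge(1-\delta)n_v(u)+\kappa h.\]
Then $u$ has an admissible $2\delta$-rewriting $u'$ with $n_v(u')=c_v$ for all $v$.
\end{lemma}

\begin{proof}
Let $R$ be given by Lemma \ref{l:rounding}, and choose an integer $q$ with $\kappa q\ge2R+1$. Cut $u$ into consecutive pieces, each having between $q$ and $2q$ letters; for large $h$ there are at least three pieces. Let $N$ be the number of words with at most $2q$ letters.

Whenever some word appears as a piece exactly $t$ times, erase $\lceil\delta t\rceil$ of these pieces. Erase also the first and last pieces. The total erased length $L$ satisfies
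\[L\le\delta h+2q(N+2)\max_vh_v,\]
which is at most $2\delta h$ for large $h$. The occurrences which are not erased will be the preserved ones.

At most $(1-\delta)n_v(u)$ occurrences of $v$ remain. Let $z_v$ be the difference between $c_v$ and the number of remaining occurrences. Then $z_v\ge\kappa h\ge\kappa L$ and $\sum_vz_vh_v=L$.

Let $L_1,\ldots,L_s$ be the lengths of the erased pieces. They are at least $q$ and are multiples of $d$. By Lemma \ref{l:rounding}, there are integer vectors $z^0=0,z^1,\ldots,z^s=z$ such that
\[\sum_vz^i_vh_v=L_1+\cdots+L_i\qquad\text{and}\qquad\Bigl|z^i_v-\frac{L_1+\cdots+L_i}{L}\,z_v\Bigr|\le R.\]
We have $z^i_v-z^{i-1}_v\ge\kappa L_i-2R\ge1$. Replace the $i$-th erased piece by a word in which each $v$ occurs $z^i_v-z^{i-1}_v$ times. This word has length $L_i$, so the preserved letters do not move. Since it contains every letter, we can make the first replacement begin with $v_+$ and the last one end with $v_-$.
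\end{proof}

\subsection{The inductive step}

\begin{nota*}
Until the end of Section \ref{s:strong}, we fix $(Y_i,S_i)$ and $\lambda_i$ as in the realization theorem. We index them by $i\ge1$, and take $Y_i$ empty for large $i$ if there are finitely many; we assume that $Y_1\ne\emptyset$. We also assume that each $S_i$ has a cyclic factor of order $d$ for every $d\in D(\varphi)$, and fix sections $B_i^k\subseteq Y_i$ as in Lemma \ref{l:sections}.

We set $Y^n=Y_1\sqcup\cdots\sqcup Y_n$, write $S$ for the union of the maps $S_i$, and let $M_n$ be the simplex of invariant probability measures on $Y^n$.
\end{nota*}

The maps $\lambda_1,\ldots,\lambda_n$ extend to a continuous affine map $\lambda\colon M_n\to M(\varphi)$. A closed face of $M(\varphi)$ consists of the measures whose ergodic decomposition is concentrated on it. Since our faces are disjoint, $\lambda$ is therefore a homeomorphism onto a closed face.

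A Kakutani--Rokhlin partition of $Y^n$ is \emph{standard} if its base is $B_1^k\sqcup\cdots\sqcup B_n^k$ for some $k$, and each column is contained in one of the $Y_i$. For a column $j$ of such a partition, $p_j(\nu)$ denotes the $\nu$-measure of any of its floors.

\begin{defn}\label{d:carry}
Let $\mcP$ be a standard partition of $Y^n$, with set of columns $J$. A pointed unit system \emph{$\delta$-carries} $\mcP$ if $J$ is identified with a subset of its set of columns, corresponding columns have the same height, and
\[\forall j\in J\quad\forall\nu\in M_n\qquad m_j(\lambda\nu)>(1-\delta)\,p_j(\nu).\]
\end{defn}

The condition is vacuous for $n=0$, since $Y^0$ is empty. The next proposition is the heart of the proof.

\begin{prop}\label{p:step}
Let $0<\delta,\delta'<1$, and assume that $\mcA$ $\delta$-carries a standard partition $\mcP$ of $Y^n$. Fix an integer $r_0$, neighborhoods $O_\pm$ of $x_\pm$, and a clopen partition $\mathcal Q$ of $Y^{n+1}$.

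There exist a standard partition $\mcP'$ of $Y^{n+1}$ and a pointed unit system $\mcB$ refining $\mcA$ such that:
\begin{enumerate}
\item $\mcP'$ is finer than $\mathcal Q$, and its restriction to $Y^n$ refines $\mcP$.
\item The partition of $\mcB$ is finer than $\mcK_{r_0}$, we have $\Gamma_{r_0}\subseteq\Gamma_\mcB$, and the base and top of $\mcB$ are contained in $O_+$ and $O_-$.
\item $\mcB$ $\delta'$-carries $\mcP'$.
\item For each column $j$ of $\mcP'$ contained in $Y^n$, the word read by $j$ in $\mcB$ is a $2\delta$-rewriting of the word read by $j$ in $\mcP'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V\supseteq J$ be the sets of columns of $\mcA$ and $\mcP$. Fix $r\ge r_0$ for which Proposition \ref{p:restack} applies, and let $W$, $k_w$ and $a(v,w)$ be as in that proposition. The greatest common divisor $d$ of the $k_w$ belongs to $D(\varphi)$. Let $R$ be the constant of Lemma \ref{l:rounding} for the lengths $(k_w)$.

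\smallskip
\emph{Choosing $\mcP'$.} For $v\in J$ we view $p_v$ as a function on $M_{n+1}$, and for $v\in V\setminus J$ we set $p_v=0$. The function $m_v\circ\lambda-(1-\delta)p_v$ is strictly positive on $M_n$ by hypothesis. It is strictly positive on $M(S_{n+1})$ because $p_v$ vanishes there. Being affine and continuous, it is bounded below on $M_{n+1}$. So there is $\kappa>0$ such that
\begin{equation}\label{e:gap}
\forall v\in V\quad\forall\nu\in M_{n+1}\qquad m_v(\lambda\nu)\ge(1-\delta)p_v(\nu)+3\kappa.
\end{equation}
Choose $\eta>0$ such that $4\eta\le\delta'm_w$ for all $w\in W$. By (M1), there are locally constant functions $f_w$ on $Y^{n+1}$ with
\begin{equation}\label{e:fw}
\forall\nu\in M_{n+1}\qquad\Bigl|\int f_w\,d\nu-m_w(\lambda\nu)\Bigr|\le\eta.
\end{equation}

Let $H$ be a large integer. The conditions imposed on it below depend only on the choices made so far. By Lemma \ref{l:sections}, there is a standard partition $\mcP'$ of $Y^{n+1}$ which satisfies (1), on whose floors all the $f_w$ are constant, and whose heights are multiples of $d$ and at least $H$. Let $J'$ be its set of columns.

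For $j\in J'$, let $\sigma_w(j)$ be the sum of $f_w$ along the column $j$. If $j$ is contained in $Y^n$, let $u_j$ be the word over $J$ that it reads; otherwise let $u_j$ be the empty word. For $v\in J$, the number $n_v(u_j)$ is the sum along $j$ of the indicator function of the lowest floor of the column $v$ of $\mcP$. So, if $H$ is large enough, (M2) gives for each $j$ a measure $\nu_j\in M_{n+1}$ such that, for all $v\in V$ and $w\in W$,
\begin{equation}\label{e:empirical}
\frac{n_v(u_j)}{h_j}\le p_v(\nu_j)+\kappa\qquad\text{and}\qquad\Bigl|\frac{\sigma_w(j)}{h_j}-\int f_w\,d\nu_j\Bigr|\le\eta.
\end{equation}

\smallskip
\emph{The contents of the new columns.} Since $\sum_wk_wm_w=1$ and $d$ divides $h_j$, Lemma \ref{l:rounding} gives integers $b(w,j)$ with
\begin{equation}\label{e:b}
\sum_{w\in W}b(w,j)k_w=h_j\qquad\text{and}\qquad\bigl|b(w,j)-h_jm_w(\lambda\nu_j)\bigr|\le R.
\end{equation}
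They are all at least $1$ if $H$ is large, because the $m_w$ are bounded away from $0$. Set $c(v,j)=\sum_wa(v,w)b(w,j)$. By \eqref{e:copies} we have $\sum_vc(v,j)h_v=h_j$. Using \eqref{e:copies} and \eqref{e:b}, then \eqref{e:gap} and \eqref{e:empirical}, we get for large $H$
\begin{align*}
c(v,j)&\ge h_jm_v(\lambda\nu_j)-R\sum_wa(v,w)\\
&\ge(1-\delta)n_v(u_j)+2\kappa h_j-R\sum_wa(v,w)\\
&\ge(1-\delta)n_v(u_j)+\kappa h_j.
\end{align*}

If $j$ is contained in $Y^n$, then $u_j$ has length $h_j$. For large $H$, Lemma \ref{l:rewriting} gives an admissible $2\delta$-rewriting $u'_j$ of $u_j$ in which each $v$ occurs $c(v,j)$ times. If $j$ is contained in $Y_{n+1}$, we let $u'_j$ be any admissible word with these numbers of occurrences; one exists as soon as $\kappa H\ge2$.

\smallskip
\emph{The measures of the new columns.} Let $\nu\in M_{n+1}$. We have
\[\sum_{j\in J'}h_jp_j(\nu)=1\qquad\text{and}\qquad\sum_{j\in J'}\sigma_w(j)p_j(\nu)=\int f_w\,d\nu.\]
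By \eqref{e:b}, \eqref{e:fw} and \eqref{e:empirical}, we also have $b(w,j)\le\sigma_w(j)+2\eta h_j+R$. Assuming that $R/H\le\eta$, it follows that
\[\sum_{j\in J'}b(w,j)p_j(\nu)\le\int f_w\,d\nu+2\eta+\frac RH\le m_w(\lambda\nu)+4\eta\le(1+\delta')\,m_w(\lambda\nu).\]
Multiply this inequality by $1-\delta'$, and apply Lemma \ref{l:extension} to the closed face $\lambda(M_{n+1})$. We obtain nonnegative functions $e_j\in\Aff(M(\varphi))$ such that
\[e_j\circ\lambda=(1-\delta')p_j\qquad\text{and}\qquad\sum_{j\in J'}b(w,j)e_j\le(1-\delta'^2)m_w<m_w.\]

Let $\mcB$ be given by Proposition \ref{p:restack} for the data $b(w,j)$, $e_j$ and $u'_j$. It satisfies (2) and (4). Its column $j$ has height $h_j$ and $m_j>e_j$, which is (3).
\end{proof}

\section{The realization theorem for strong orbit equivalence}\label{s:strong}

We can now prove the strong form of the realization theorem. The argument also shows that $\varphi$ only needs to be modified near one point.

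\begin{theorem}\label{t:strong}
Assume that each finite factor of $\varphi$ is a topological factor of every $S_i$, and let $O$ be a neighborhood of $x_-$. There exist $\psi$, $Y_i^*$ and $\theta_i$ as in the realization theorem, such that the identity is a strong orbit equivalence between $\varphi$ and $\psi$, and $\psi=\varphi$ outside $O$.
\end{theorem}

Let $\delta_n=2^{-n-1}$, and let $\mcA_0$ be some $\mcK_r$ whose top is contained in $O$. Applying Proposition \ref{p:step} inductively, we obtain a refining sequence $(\mcA_n)$ of pointed unit systems and standard partitions $\mcP_n$ of $Y^n$ such that:
\begin{itemize}
\item $(\mcA_n)$ satisfies the hypotheses of Proposition \ref{p:limit}.
\item The restriction of $\mcP_{n+1}$ to $Y^n$ refines $\mcP_n$, and the $\mcP_n$ separate the points of each $Y_i$.
\item $\mcA_n$ $\delta_n$-carries $\mcP_n$.
\item For each column of $\mcP_{n+1}$ contained in $Y^n$, the word that it reads in $\mcA_{n+1}$ is a $2\delta_n$-rewriting of the word that it reads in $\mcP_{n+1}$.
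\end{itemize}
We fix a set of preserved occurrences for each of these rewritings.

Let $\psi$ be given by Proposition \ref{p:limit}. The identity is a strong orbit equivalence between $\varphi$ and $\psi$. Since $\psi$ extends $\tau_{\mcA_0}$, it coincides with $\varphi$ outside $O$. It remains to define the maps $\theta_i$, so we fix $i$.

\begin{defn}
Let $y\in Y_i$ and $n\ge i$. If $y$ belongs to floor $l$ of the column $j$ of $\mcP_n$, we denote by $A_n(y)$ floor $l$ of the column $j$ of $\mcA_n$.

The floor of $\mcP_{n+1}$ containing $y$ belongs to one occurrence of a letter in the word read by its column. We say that $y$ is \emph{$n$-good} if this occurrence is preserved. We denote by $Y_i^*$ the set of points of $Y_i$ which are $n$-good for all large $n$.
\end{defn}

The set of $n$-good points is clopen. Its complement occupies a proportion at most $2\delta_n$ of each column of $\mcP_{n+1}$ in $Y_i$, so it has measure at most $2\delta_n$ for every $\nu\in M(S_i)$. By the Borel--Cantelli lemma, the Borel set $Y_i^*$ has measure $1$ for all these measures.

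A preserved letter occupies the same floors in both versions of a column. Hence $A_{n+1}(y)\subseteq A_n(y)$ whenever $y$ is $n$-good. For $y\in Y_i^*$, the sets $A_n(y)$ thus eventually decrease to a single point, which we call $\theta_i(y)$. This defines a Borel map $\theta_i\colon Y_i^*\to X$.

\begin{lemma}
The set $Y_i^*$ is invariant, the map $\theta_i$ is injective, and $\theta_i\circ S_i=\psi\circ\theta_i$.
\end{lemma}

\begin{proof}
The first and last letters of a column are never preserved. So a point $y\in Y_i^*$ lies neither in the base nor in the top of $\mcP_n$ for large $n$. For such $n$, the points $S_i^{\pm1}(y)$ belong to the same occurrence of a column of $\mcP_n$ as $y$. Therefore they are $n$-good, and $A_n(S_iy)=\psi(A_n(y))$. This proves the first and third assertions.

If $\theta_i(y)=\theta_i(y')$, then $A_n(y)=A_n(y')$ for all large $n$. Then $y$ and $y'$ lie in the same floor of $\mcP_n$ for all large $n$, so they are equal.
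\end{proof}

\begin{lemma}
For every $\nu\in M(S_i)$ we have $(\theta_i)_*\nu=\lambda_i(\nu)$.
\end{lemma}

\begin{proof}
Fix $n\ge i$. Let $\rho_n$ be the law of $A_n(y)$ when $y$ is distributed according to $\nu$. It is a probability vector on the floors of $\mcA_n$. It gives mass $p_j(\nu)$ to each floor of a column $j$ coming from $\mcP_n$, and mass $0$ to the other floors.

Since $\mcA_n$ $\delta_n$-carries $\mcP_n$, the measure $\lambda_i(\nu)$ is at least $(1-\delta_n)\rho_n$ on every floor. Let $U$ be a union of floors of $\mcA_n$. Applying this inequality to $U$ and to its complement, we get
\[|\lambda_i(\nu)(U)-\rho_n(U)|\le\delta_n.\]
On the other hand, $\theta_i(y)\in A_n(y)$ if $y$ is $m$-good for all $m\ge n$. This fails on a set of measure at most $\sum_{m\ge n}2\delta_m=4\delta_n$. Hence
\[|(\theta_i)_*\nu(U)-\lambda_i(\nu)(U)|\le5\delta_n.\]
Any clopen set is a union of floors of $\mcA_n$ for all large $n$, so the two measures agree on clopen sets.
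\end{proof}

This completes the proof of Theorem \ref{t:strong}.

\section{The realization theorem for orbit equivalence}

To remove the hypothesis on finite factors, we first replace $\varphi$ by a homeomorphism which has none. The following fact is known (it follows, for instance, from Ormes' theorem); we give a short argument.

\begin{lemma}\label{l:totally_minimal}
There is a homeomorphism $\varphi'$ with the same orbits as $\varphi$ such that $D(\varphi')=\{1\}$.
\end{lemma}

\begin{proof}
Let $(G,u)$ be the dimension group of $\varphi$, that is, $C(X,\Z)$ modulo coboundaries with the class of the constant $1$ as order unit. Order $G\oplus\Z$ by declaring that $(g,n)>0$ if and only if $g>0$, and take $(u,1)$ as order unit. This is a noncyclic simple dimension group. By \cite{HPS}, it is the dimension group of a minimal homeomorphism $\varphi''$ of $X$.

The groups $G\oplus\Z$ and $G$ have the same quotient by their infinitesimal subgroups, as ordered groups with unit. By \cite[Theorem~2.2]{GPS}, this implies that $\varphi''$ is conjugate to a homeomorphism $\varphi'$ with the same orbits as $\varphi$. A cyclic factor of order $d$ would make the order unit $(u,1)$ divisible by $d$, so $d=1$.
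\end{proof}

\begin{proof}[Proof of the realization theorem]
The second part is Theorem \ref{t:strong}. For the first part, let $\varphi'$ be as in Lemma \ref{l:totally_minimal}. Since $M(\varphi')=M(\varphi)$, we may apply Theorem \ref{t:strong} to $\varphi'$ and the same maps $\lambda_i$. The resulting $\psi$ has the same orbits as $\varphi'$, hence as $\varphi$.
\end{proof}

The image of $\theta_i$ is an invariant Borel set, and it has measure $1$ for all elements of the face $\lambda_i(M(S_i))$. So $\theta_i$ is an isomorphism from $(Y_i,\nu,S_i)$ to $(X,\lambda_i(\nu),\psi)$ for every $\nu\in M(S_i)$. This gives one direction of the corollary stated in the introduction. The other holds because $(X,\psi)$ is itself an aperiodic system.

\begin{remark}\label{r:KO}
An ergodic measure is a closed face by itself, and by the Jewett--Krieger theorem each ergodic $T_i$ has a uniquely ergodic aperiodic model. Assume that every finite factor of $\varphi$ is a factor of $T_i$. Then Weiss' relative version of that theorem \cite{W}, applied over the inverse limit of these factors, gives a model in which they are topological factors. In this way the realization theorem recovers the existence statements in the theorem of Kornfeld and Ormes.
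\end{remark}

We finish with two applications. The first uses a theorem of Downarowicz and Serafin \cite{DS}. It states that a function $h\colon K\to[0,\infty]$ on a metrizable Choquet simplex is, up to affine homeomorphism, the entropy function of a minimal homeomorphism of the Cantor space if and only if it is the limit of a nondecreasing sequence of nonnegative, affine, upper semicontinuous functions. The realization theorem immediately gives the following.

\begin{cor}\label{c:entropy}
Let $h\colon M(\varphi)\to[0,\infty]$. The following conditions are equivalent.
\begin{itemize}
\item There is a homeomorphism $\psi$ with the same orbits as $\varphi$ such that $h_\mu(\psi)=h(\mu)$ for all $\mu\in M(\varphi)$.
\item The function $h$ is the limit of a nondecreasing sequence of nonnegative, affine, upper semicontinuous functions.
\end{itemize}
\end{cor}

For the second application, let $\Aut([0,1])$ be the group of automorphisms of the Lebesgue measure, with the weak topology. We use the main theorem of \cite{D08}: if $F$ is a closed face of the simplex of a zero-dimensional system and $F$ contains no periodic measure, then the natural assignment on $F$ is realized by a minimal homeomorphism of the Cantor space.

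\begin{cor}\label{c:continuous}
Let $E$ be the set of ergodic elements of $M(\varphi)$, and let $(T_\mu)_{\mu\in E}$ be a family of ergodic elements of $\Aut([0,1])$.
\begin{enumerate}
\item Assume that $(E_i)$ is an at most countable family of pairwise disjoint compact subsets of $E$, and that $\mu\mapsto T_\mu$ is continuous on each of them. Then there is a homeomorphism $\psi$ with the same orbits as $\varphi$ such that $(X,\mu,\psi)\cong T_\mu$ for all $\mu\in\bigcup_iE_i$.
\item If $\psi$ has the same orbits as $\varphi$, then there is a continuous map $\mu\mapsto T'_\mu$ from $E$ to $\Aut([0,1])$ such that $(X,\mu,\psi)\cong T'_\mu$ for all $\mu\in E$.
\end{enumerate}
In particular, when $E$ is closed, the assignments which occur in the orbit equivalence class of $\varphi$ are exactly those given by continuous maps from $E$ to the ergodic elements of $\Aut([0,1])$.
\end{cor}

\begin{proof}
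(1) Fix $i$. Choose continuous functions $t_k\colon E_i\to[0,1]$, $k\in\N$, which separate points and include all rational constants. For $\mu\in E_i$, send $s\in[0,1]$ to the array whose entry at $(k,n)\in\N\times\Z$ is $1$ if $T_\mu^n(s)\le t_k(\mu)$, and $0$ otherwise. This map is injective, so it is an isomorphism from $T_\mu$ to the shift on $(\{0,1\}^\N)^\Z$ endowed with some atomless ergodic measure $\nu_\mu$. The map $\mu\mapsto\nu_\mu$ is continuous. It is injective because $t_k(\mu)$ is the $\nu_\mu$-measure of a fixed cylinder.

By uniqueness of the ergodic decomposition, the closed convex hull of a compact set of ergodic measures is a closed face, affinely homeomorphic to the simplex of probability measures on that set. So $\mu\mapsto\nu_\mu$ extends to an affine homeomorphism from the closed face $F_i$ spanned by $E_i$ onto a closed face of the simplex of the shift. The latter face contains no periodic measure. By \cite{D08}, the assignment $\mu\mapsto T_\mu$ on $F_i$ is realized by an aperiodic system. The faces $F_i$ are pairwise disjoint, so the realization theorem applies.

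(2) View $X$ as a subset of $\R$, and let $q_\mu(x)=\mu(X\cap(-\infty,x])$. As $\mu$ is atomless, $q_\mu$ is an isomorphism from $(X,\mu)$ to the Lebesgue interval. Set $T'_\mu=q_\mu\psi q_\mu^{-1}$.

For a clopen set $A$, the set $q_\mu(A)$ is a finite union of intervals whose endpoints depend continuously on $\mu$. Thus both $q_\mu(A)$ and $T'_\mu(q_\mu(A))=q_\mu(\psi(A))$ depend continuously on $\mu$ in the measure algebra. For each fixed $\mu$, the sets $q_\mu(A)$ are dense in the measure algebra, on which all the $T'_{\mu'}$ act by isometries. It follows that $\mu\mapsto T'_\mu$ is continuous.
\end{proof}

\end{document}
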